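\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\tilde{\mathcal O}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Above}{\texttt{above}}
\newcommand{\Below}{\texttt{below}}

\title{\textbf{Sublinear-Time Operations on\\ Filtered Simplicial Complexes in Optimal Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A filtered simplicial complex is determined by its critical simplices, those whose value is smaller than the value of every proper coface. For a $d$-dimensional complex with $\kappa$ critical simplices, the Critical Simplex Diagram of Boissonnat and Karthik has size $\Ot(\kappa d)$ and performs the basic operations in time $\Ot((\kappa d)^2)$. Even a membership query can take time linear in $\kappa$. Representations with fast queries, such as the Simplex Tree, can be larger by a factor exponential in $d$.

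We give a randomized, always correct data structure whose size meets the information-theoretic lower bound up to a constant factor. Up to factors polynomial in $d$ and in the logarithms of the parameters, a query takes expected time
\[
\min\left\{16^d,\ \kappa^{1-\Omega(1/(c\log^2c))}\right\},\qquad c=\max\{2,\,d/\log\kappa\}.
\]
An update takes this time once, plus once for each critical simplex it destroys. The cost is thus $\kappa^{o(1)}$ when $d=o(\log\kappa)$, and polynomially sublinear whenever $d=\Oh(\log\kappa)$. The main step is a dynamic structure for subset queries in logarithmic dimension that uses strictly linear space.
\end{abstract}

\section{Introduction}

Persistent homology takes a filtered simplicial complex as input, and the memory occupied by that complex often decides whether a computation is feasible. Explicit representations, such as the Hasse diagram and the Simplex Tree~\cite{BM14}, have one node per simplex. They answer queries quickly, but a single $d$-simplex contributes $2^{d+1}-1$ nodes. Compact representations keep only a generating part of the complex, such as the graph with its blockers~\cite{ALS12} or the maximal simplices~\cite{BKT17,FWD17}.

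Boissonnat and Karthik~\cite{BK16} extended the compact approach to filtrations. Their Critical Simplex Diagram (CSD) keeps the $\kappa$ critical simplices. Their main theorem bounds its size by $\Ot(\kappa d)$ and the cost of membership, insertion, removal and elementary collapse by $\Ot((\kappa d)^2)$. We know of no later improvement of this theorem.

The obstacle to faster operations is the \emph{subset query}: does one of $\kappa$ stored sets contain a given set? Insertion also needs the reverse \emph{containment query}: does a given set contain a stored one? For sets over a universe of size $c\log\kappa$, Chan~\cite{Cha17} obtained query time $\kappa^{1-1/\Oh(c\log c)}$, and Gajulapalli et al.~\cite{GGKS26} recently matched this deterministically. Andoni, Jiang and Weinstein~\cite{AJW25} answer containment queries of size $c\log\kappa$, over any universe, in time $\kappa^{1-1/\Oh(c\log^2c)}$. These three structures are static and take space $\kappa^{1+\varepsilon}$. The static structure of Bressan et al.~\cite{BCF26}, applied to sets of size $d+1$, answers arbitrary subset queries with a space overhead of $\log^{\Oh(d)}\kappa$. Each of these results therefore gives up the optimal size that is the purpose of CSD.

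\subsection{Our Contribution}

We show that no space needs to be given up. We call our data structure the \emph{Implicit Critical Simplex Diagram} (ICSD).

\begin{theorem}\label{main}
There is an absolute constant $\gamma>0$ for which the following holds. Let $K$ be a complex of dimension at most $d$, with vertices in $[n]$, filtration values in $\{0,\dots,t\}$, and $\kappa\ge2$ critical simplices. Put
\[
c=\max\{2,\,d/\log\kappa\},\qquad Q=\min\left\{16^d,\ \kappa^{1-\gamma/(c\log^2c)}\right\}.
\]
ICSD maintains the critical simplices of $K$, never errs, and has these properties.
\begin{enumerate}
\item It occupies $\Oh(\kappa(d\log n+\log t))$ bits, working space included. During an update, this holds for the larger of the old and new values of $\kappa$.
\item Membership, the value of a simplex, the values of all its facets, and the tests for criticality, maximality and free pairs take expected time $\Ot(dQ)$.
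\item An insertion, removal or elementary collapse that destroys $\Delta$ critical simplices takes expected time $\Ot((1+\Delta)\,d\,(Q+d))$. Here $\Delta\le\kappa$ always, $\Delta\le2^{d+1}$ for an insertion, and $\Delta\le2$ for a collapse.
\item Starting from the empty complex, each of these operations takes amortized expected time $32^d\poly(d,\log n,\log t)$, whatever the size of the complex.
\end{enumerate}
\end{theorem}

Ignoring polylogarithmic factors, the bound $(\kappa d)^2$ of~\cite{BK16} is improved as follows.
\begin{itemize}
\item If $d=o(\log\kappa)$, every operation costs $\kappa^{o(1)}$. Amortization is needed only for removal.
\item If $d=\Oh(\log\kappa)$, queries and collapses cost $\kappa^{1-\Omega(1)}$, and every update costs $\kappa^{2-\Omega(1)}$.
\item For every $d$, no operation costs more than $\kappa d(\kappa+d)$.
\end{itemize}
The size also matches the lower bound of~\cite{BK16}, which the bound for CSD can exceed by a factor of $d$.

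The proof gives a result of independent interest (Lemmas~\ref{log} and~\ref{store}). Subset and containment queries on $\kappa$ sets of size $c\log\kappa$, over any universe, can be answered in time $\kappa^{1-1/\Oh(c\log^2c)}$ by a dynamic structure of \emph{linear} size. For containment queries this keeps the form of the exponent in~\cite{AJW25} and removes the polynomial overhead in space. To our knowledge, no linear-space structure with polynomially sublinear query time was known for every constant $c$ on worst-case data.

Two ideas are combined. The first is to search a large table without storing it, by function inversion~\cite{Hel80,FN99}. Inversion has been used in this way for implicit sets~\cite{ACDI24} and for near neighbor search~\cite{McC24}. Applied to the table of all faces, it gives the bound $16^d$, which is useless once $d\ge\frac14\log\kappa$. The second idea, which is the main new ingredient, is a random partition tree that never duplicates a simplex. At each node, a query either discards a fraction of the simplices or reduces them to a few exact look-ups in a table small enough to be inverted. The tree owes its outline to Chan's lopsided $k$-d trees~\cite{Cha17}, the decomposition of~\cite{GGKS26}, and the distinction between near and far sets in~\cite{AJW25}.

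\section{Preliminaries}

Let $V=[n]$. We view a filtered complex as a function $f$ from the nonempty subsets of $V$ to $\{0,\dots,t\}\cup\{\infty\}$ that is nondecreasing under inclusion. Its simplices are the sets with finite value. The bounds $1\le d<n$ and $t\ge2$ are fixed in advance, and every set passed to an operation has at most $D=d+1$ vertices.

A simplex is \emph{critical} if all its proper cofaces have larger values. \emph{Inserting} $\sigma$ with value $h$ replaces $f(\tau)$ by $\min\{f(\tau),h\}$ for every $\tau\subseteq\sigma$. \emph{Removing} $\sigma$ sets $f(\tau)=\infty$ for every $\tau\supseteq\sigma$. The pair $(\sigma,\tau)$ is \emph{free} if $\tau$ is the only proper coface of $\sigma$. Removing $\sigma$ is then an \emph{elementary collapse}.

A \emph{record} is a pair $(\tau,h)$ of a vertex set and a finite value. It is \emph{critical} if $\tau$ is critical and $h=f(\tau)$. In Theorem~\ref{main}, $\Delta$ counts the records that cease to be critical. A set $\mathcal R$ of records \emph{generates} $f$ if
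\[
f(\sigma)=\min\{h:(\tau,h)\in\mathcal R,\ \sigma\subseteq\tau\}\quad\text{for all }\sigma.
\]
A record $(\tau,h)$ is \emph{dominated} by a different record $(\tau',h')$ if $\tau\subseteq\tau'$ and $h'\le h$.

\begin{lemma}\label{dom}
The critical records generate $f$. The undominated records of any generating set are exactly the critical records.
\end{lemma}
\begin{proof}
Among the cofaces of a simplex $\sigma$ that have value $f(\sigma)$, an inclusion-maximal one is critical. Together with monotonicity this gives the first claim.

Let $\mathcal R$ generate $f$, so that $f(\tau')\le h'$ for all $(\tau',h')\in\mathcal R$. If $\tau$ is critical, the record attaining $f(\tau)$ must be $(\tau,f(\tau))$, and nothing dominates it. Conversely, let $(\tau,h)\in\mathcal R$ be undominated. Then $f(\tau)=h$, and every record on a proper superset of $\tau$ has a larger value. Hence $\tau$ is critical.
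\end{proof}

\paragraph{Notations.} Logarithms are binary, and $\Ot$ hides factors polylogarithmic in $\kappa,n,t$. We use a RAM with words of logarithmic length. A \emph{cell} consists of $\Oh(d\log n+\log t)$ bits. It can hold a record, and also a pointer, since $\kappa\le(n+1)^D$. Comparing records or testing inclusion takes time $\Ot(d)$.

Expectations are over the random choices of the data structure. Every answer is determined by the complex alone, so the bounds remain valid when the user chooses operations according to earlier answers.

\subsection{Lower Bounds}

Boissonnat and Karthik~\cite[Theorem~4]{BK16} show the following. If $\varepsilon\in(0,1)$ is constant, $2\le d\le n^{\varepsilon/3}$ and $2n/\varepsilon\le\kappa\le n^{(1-\varepsilon)d}$, then any representation needs $\Omega(\kappa(d\log n+\log t))$ bits. Thus $\Oh(\kappa)$ cells is optimal.

For large $d$, our time bounds are linear in $\kappa$ for queries and quadratic for removal. Improving the first exponent, with subquadratic construction time, would give a faster algorithm for Orthogonal Vectors. Indeed, $a\cap b=\emptyset$ says that $a$ is a face of the complement of $b$. The second exponent is tied in a similar way to \emph{3-Orthogonal Vectors}: given families $\mathcal A,\mathcal B,\mathcal C$ of $N$ subsets of $[k]$, decide whether one can choose a set from each with empty common intersection.

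The hardness of these problems used to be derived from the Strong Exponential Time Hypothesis~\cite{Wil05}. In view of the recent disproof of the Exponential Time Hypothesis~\cite{Ope26}, we claim only a reduction. Theorem~\ref{main} does not depend on it.

\begin{theorem}\label{red}
Let $0<\varepsilon<1$. Suppose a data structure is built in time $\kappa^{3-\varepsilon}\poly(d,\log n)$, and performs a removal and reports the new number of critical simplices in amortized time $\kappa^{2-\varepsilon}\poly(d,\log n)$. Here $\kappa$ may be the largest number of critical simplices ever present. Then 3-Orthogonal Vectors can be solved in time $N^{3-\varepsilon}\poly(k,\log N)$.
\end{theorem}
\begin{proof}
All values will be $0$, so critical means maximal. Let $g=\lceil\log(N+1)\rceil$. Besides $[k]$, take a vertex $z$ and disjoint sets $T_1,T_2$ of $2g$ vertices each. Give the sets $a\in\mathcal A$ distinct $g$-subsets $T(a)\subset T_1$, and the sets $b\in\mathcal B$ distinct $g$-subsets $T(b)\subset T_2$. Let $L$ be the complex generated by the simplices
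\[
a\cup T(a)\cup\{z\}\qquad\text{and}\qquad([k]\setminus b)\cup T_1\cup T(b)\cup\{z\}.
\]
Find its $\lambda$ maximal simplices by brute force. Write $\mathcal C=\{c_1,\dots,c_N\}$, and obtain $L_j$ from $L$ by deleting $z$ and the vertices of $[k]\setminus c_j$. Among the restricted generators, only one of the first kind can lie in another, which must be of the second kind. So $L_j$ has fewer than $2N$ maximal simplices exactly when $a\cap b\cap c_j=\emptyset$ for some $a,b$.

Take $g$ further vertices, and let $S_j$ be the subset of them that encodes $j$ in binary. The family $G_j=\{S_0,\dots,S_j\}$ is closed under subsets. A maximal member is $S_j$, or comes from $S_j$ by clearing one bit and setting all lower bits. So the number $\mu_j$ of maximal members is at most $g+1$ and is easy to compute. Let $K_j$ consist of the nonempty sets $\rho\cup S$ with $\rho\in L\cup\{\emptyset\}$ and $S\in G_j$.

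Build $K_N$, and do the following for $j=N,\dots,1$. First remove $S_j\cup\{v\}$, if present, for $v=z$ and for each $v\in[k]\setminus c_j$. What remains is $K_{j-1}$ together with the sets $\rho\cup S_j$ for $\rho\in L_j\cup\{\emptyset\}$. The maximal simplices of $K_{j-1}$ contain $z$, so they are still maximal. The reported number is therefore $\lambda\mu_{j-1}$ plus the number of maximal simplices of $L_j$. Then remove $S_j$, which leaves $K_{j-1}$.

There are at most $N(k+2)$ removals. Throughout, $n=\Oh(k+\log N)$ and there are $\Oh(N\log N)$ maximal simplices.
\end{proof}

\subsection{Implicit Dictionaries}

We need a sorted dictionary whose keys are recomputed rather than stored. The cubic trade-off below is that of Fiat and Naor~\cite{FN99}. Aronov et al.~\cite{ACDI24} used it for static predecessor search, and Kuszmaul and Kuszmaul~\cite{KK26} made function inversion dynamic. We need ordered search, updates, zero error and small working space at the same time, so we give a proof. It uses Oechslin's rainbow chains~\cite{Oec03}.

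Each of $N$ \emph{items} is either inactive or has a key. Keys are distinct, and a key or an item number fits in a cell. An external procedure returns the status and key of any item. A \emph{step} is a call to this procedure or an operation on $\Oh(1)$ cells.

\begin{lemma}\label{dict}
Let $N$ be a sufficiently large power of two, and let $1\le r\le N^{1/4}$ be an integer. There is a structure of $\Oh(N/r)$ cells, working space included, that is initialized with all items inactive in $N\polylog N$ steps. In $r^3\polylog N$ expected steps it activates an item, deactivates an item, or finds the item with the least key greater than a given one. It never errs.
\end{lemma}
\begin{proof}
Cut the key space into intervals, called \emph{buckets}, each with between $r$ and $\theta=4r$ active keys. If there is only one bucket, it may have fewer. A balanced tree stores the boundaries, name and size of each bucket.

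Define the \emph{label} $\beta(x)$ of an active item $x$ to be the name of its bucket. Give each inactive item a private label. Labels have $\Oh(\log N)$ bits, $\beta$ is computable in $\Oh(\log N)$ steps, and each label has at most $\theta$ preimages. The buckets will evolve deterministically, so $\beta$ is independent of the hash functions chosen next.

\emph{Tables.} Put $L=r\log N$, $C=\lceil N/(\theta L)\rceil\le2N/(\theta L)$ and $R=\lceil6\theta\ln N\rceil$. We keep $R$ independent tables. A table has independent functions $h_1,\dots,h_L$ from labels to items, each drawn from a pairwise independent family. It has $C$ \emph{chains}, which begin at distinct fixed labels $y_0$ and continue by
\[
x_i=h_i(y_{i-1}),\qquad y_i=\beta(x_i)\qquad(1\le i\le L).
\]
We store only the hash functions and a search tree of the chains keyed by their endpoints $y_L$. This takes $\Oh(RL+RC)=\Oh(N/r)$ cells. Initialization takes $RCL=\Oh(N\log N)$ evaluations of $\beta$.

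Two different labels at position $i-1$ lead to the same label at position $i$ with probability at most $\theta/N$. So two walks that differ at some position meet later with probability at most $L\theta/N$.

\emph{Coverage.} Fix an item $x$ and a table. Let $X$ count the pairs (chain, position) at which $x$ occurs. Then $\mu=\mathbb EX=CL/N\ge1/\theta$. Two pairs at different positions both give $x$ with probability $N^{-2}$. Two different chains both give $x$ at the same position with probability at most $N^{-2}+(L\theta/N)/N$. Hence
\[
\mathbb EX^2\le\mu+\mu^2+LC^2\cdot L\theta/N^2=\mu+(1+\theta)\mu^2,
\]
and $\Pr[X>0]\ge\mu^2/\mathbb EX^2\ge1/(3\theta)$. So $x$ is missed by all $R$ tables with probability at most $N^{-2}$.

\emph{Listing a label $y$.} For each table and each position $i$, walk from $y$ at position $i$ to position $L$. Replay from its start every chain that has the resulting endpoint. This finds all chains through $y$, and all items of $\beta^{-1}(y)$ that lie on a chain. For a given table and position, the expected number of replays is at most $C(L+1)\theta/N\le4$. The expected cost is thus $\Oh(RL^2)$ evaluations of $\beta$.

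If $y$ names a bucket and we have found fewer items than its stored size, we scan all $N$ items. This happens with probability at most $\theta/N^2$.

\emph{Operations.} A search lists the bucket of the given key and the next bucket. To change the status of $x$, first list the private label of $x$, the bucket of its key, and one adjacent bucket if there is one. Then change the status, and redivide these buckets into at most three of legal size. Now $\beta$ has changed only on preimages of the listed labels. So only the chains just found can have changed, and we recompute them. The tables are again those defined by $\beta$ and the hash functions, so the analysis applies to the next operation.
\end{proof}

\section{Implicit Critical Simplex Diagram}

\subsection{Notations}

Order the records by value, breaking ties lexicographically. A \emph{store} holds records with distinct vertex sets. It can add a record, delete a record, and perform two \emph{searches}, where $z$ is any position in the order:
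\begin{itemize}
\item $\Above(\sigma,z)$ returns the first record after $z$ whose vertex set contains $\sigma$;
\item $\Below(\sigma,z)$ returns the first record after $z$ whose vertex set is contained in $\sigma$.
\end{itemize}
ICSD is a store that holds the critical records.

A store of \emph{capacity} $M$ keeps its records in an array of $M$ slots, with a list of free slots and a balanced tree from vertex sets to slots. We call this the \emph{plain store}. It takes $\Oh(M)$ cells, adds or deletes in time $\Ot(d)$, and searches by scanning in time $\Ot(dM)$.

The next two subsections add indexes to it. There $M$ exceeds an absolute constant and $D\le\log^2M$, so that polynomial factors in $D$ are absorbed by $\Ot$.

\subsection{Construction in Low Dimension}

\begin{lemma}\label{low}
If $16^D\le M$, there is a store of $\Oh(M)$ cells that searches in expected time $\Ot(8^D)$, and adds or deletes in expected time $\Ot(16^D)$. It is initialized in time $\Ot(2^DM)$.
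\end{lemma}
\begin{proof}
Apply Lemma~\ref{dict} with $r=2^D$ to the items $(p,I)$, where $p$ is a slot and $I\subseteq[D]$. Here and below we pad with inactive items to reach a power of two. The item $(p,I)$ is active if slot $p$ holds a record $(\tau,h)$ and $\emptyset\ne I\subseteq[|\tau|]$. Its key is $(\tau_I,(\tau,h))$, where $\tau_I$ is the set of vertices of $\tau$ whose ranks lie in $I$. The dictionary takes $\Oh(M2^D/r)=\Oh(M)$ cells.

For $\Above(\sigma,z)$, find the successor of $(\sigma,z)$ and check that its first component is $\sigma$. For $\Below(\sigma,z)$, look up all subsets of $\sigma$ in the balanced tree. To add or delete a record, change the status of its at most $2^D$ items one at a time, with a counter recording which have been changed.
\end{proof}

\subsection{Construction in Logarithmic Dimension}

We first treat a static \emph{block} of at most $b$ records.

\begin{lemma}\label{block}
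Let $b$ be sufficiently large and $D=c\log b$ with $2\le c\le\log b$. A block can be indexed in $\Oh(b)$ cells so that both searches take expected time $\Ot(b^{1-\Omega(1/(c\log^2c))})$. The construction takes expected time $\Ot(b^{6/5})$ and $b\polylog b$ cells of working space.
\end{lemma}
\begin{proof}
We build one index for each search and treat the two together. We refer to a record by its vertex set $\tau$. For a query $\sigma$, define
\[
\begin{array}{lll}
\text{for }\Above:& x(\tau)=V\setminus\tau,& y=\sigma;\\
\text{for }\Below:& x(\tau)=\tau,& y=V\setminus\sigma.
\end{array}
\]
We seek the first record after $z$ that \emph{matches}, meaning that $x(\tau)\cap y=\emptyset$.

\paragraph{Parameters.} For a small absolute constant $\varepsilon>0$, put
\[
u=2D,\quad s=\left\lfloor\frac{\varepsilon\log b}{\log c}\right\rfloor,\quad
\eta=\frac{s}{4u},\quad\varphi=4\left(\frac1\eta+1\right),\quad
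\ell=\left\lfloor\frac{\log b}{20\log\varphi}\right\rfloor.
\]
Add unused vertices to $V$ if necessary, so that $|V|\ge u$. As $b$ is large, $s\ge\varepsilon\log b/(2\log c)$. Therefore
\begin{equation}\label{par}
s/u=\Omega(1/(c\log c)),\qquad\varphi=\Oh(c\log c),\qquad\ell=\Omega(\log b/\log c).
\end{equation}
The number of subsets of size at most $5s$ in a set of size at most $u$ is at most
\begin{equation}\label{binom}
\left(\frac{eu}{5s}\right)^{5s}\le\left(\frac{3c^2}{\varepsilon}\right)^{5s}\le b^{5\varepsilon(2+\log(3/\varepsilon))}\le b^{1/20},
\end{equation}
where the last inequality fixes $\varepsilon$.

\paragraph{The tree.} We build a tree of depth $\ell$. The root holds the whole block, and the children of a node partition its records. Each internal node uses fresh randomness. Let the node hold a family $F$ of $m\ge1$ records, and let $U$ be a set of $u$ vertices that occur in the most members of $F$.

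We peel $F$ into \emph{groups} $C_1,C_2,\dots$. At step $i$, let $\Phi_i$ be the set of vertices $v\in U$ such that $v\in x(\tau)$ for at least $\eta m$ of the remaining records $\tau$.
\begin{itemize}
\item If $\Phi_i\ne\emptyset$, draw a \emph{pivot} $v_i$ uniformly from $\Phi_i$. Let $C_i$ consist of exactly $\lceil\eta m\rceil$ remaining records with $v_i\in x(\tau)$, and continue with the others.
\item If $\Phi_i=\emptyset$, let $C_i$ consist of all remaining records, and stop. This group has no pivot.
\end{itemize}
There are at most $1/\eta+1$ groups. The sets $\Phi_i$ decrease. When a vertex $v\in U$ first lies outside $\Phi_i$, fewer than $\eta m$ records with $v\in x(\tau)$ remain. Summing over $v\in U$ gives, for every outcome of the pivots,
\begin{equation}\label{count}
\sum_i\ \sum_{\tau\in C_i}|x(\tau)\cap(U\setminus\Phi_i)|\le u\eta m=sm/4.
\end{equation}

For each group define a partition $V=A_i\sqcup B_i$, by taking $A_i=U\setminus\Phi_i$ for $\Above$ and $A_i=V\setminus\Phi_i$ for $\Below$. Then
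\begin{equation}\label{small}
|B_i\setminus x(\tau)|\le u\qquad\text{and}\qquad|A_i\setminus y|\le u.
\end{equation}
Indeed, these two sets lie in $\tau$ and $U$ for $\Above$, and in $U$ and $\sigma$ for $\Below$. Call $\tau\in C_i$ \emph{good} if $|x(\tau)\cap A_i|\le5s$. Call the query \emph{near} $C_i$ if $|y\cap B_i|\le3s$.

Finally, draw a set $Z\subseteq V$ by pairwise independent hashing. Each vertex is included with probability $p$, a power of two with $1/(8D)<p\le1/(4D)$. Divide each group according to whether a record is good and whether it meets $Z$. The nonempty parts are the children of the node, and there are at most $\varphi$ of them.

The tree has $\Oh(\varphi^\ell)=\Oh(b^{1/20})$ nodes. The sets $U,\Phi_i$, the pivots and the hash function of a node take $\polylog b$ cells. We also keep one array of pointers to the records, ordered so that each node corresponds to an interval. The total is $\Oh(b)$ cells, built in time $\Ot(b)$.

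\paragraph{The dictionary.} For each group $C_i$ in the tree, each good record $\tau\in C_i$, and each $S\subseteq B_i\setminus x(\tau)$ with $|S|\le3s$, we form the key
\[
\bigl(\text{name of }C_i,\ \ x(\tau)\cap A_i,\ \ S,\ \ \text{the record of }\tau\bigr).
\]
It fits in a cell. The corresponding item consists of the position of $\tau$ in the pointer array, the depth of the node, and the rank of $S$ in a fixed enumeration. The key is computed from the item in time $\Ot(1)$ by descending the tree.

By \eqref{binom} and \eqref{small}, $N=\Theta(br)$ items suffice, where $r=\ell\lceil b^{1/20}\rceil$. Lemma~\ref{dict} indexes these keys in $\Oh(b)$ cells, with expected search time $\Ot(b^{3/20})$. Activating them in order takes expected time $\Ot(Nr^3)=\Ot(b^{6/5})$.

A record $\tau\in C_i$ matches exactly when
\[
x(\tau)\cap A_i\subseteq A_i\setminus y\qquad\text{and}\qquad y\cap B_i\subseteq B_i\setminus x(\tau).
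\]
Suppose the query is near $C_i$. The good matching records of $C_i$ are then exactly those having a key that begins with $(C_i,P,y\cap B_i)$, for some $P\subseteq A_i\setminus y$ with $|P|\le5s$. One successor search for each $P$ finds the first of them after $z$. By \eqref{binom} and \eqref{small}, there are at most $b^{1/20}$ choices of $P$.

\paragraph{The search.} Start at the root. At an internal node, enter every child except those excluded by the following rules.
\begin{enumerate}
\item[(a)] For $\Above$, if $\sigma$ meets $Z$, skip the children whose records avoid $Z$. For $\Below$, if $\sigma$ avoids $Z$, skip the children whose records meet $Z$.
\item[(b)] If $v_i\in y$, skip the children that come from $C_i$.
\item[(c)] If the query is near $C_i$, search the good records of $C_i$ through the dictionary, and skip the children that hold them.
\end{enumerate}
Scan every leaf that is entered, and return the first match after $z$ found anywhere. Rules (a) and (b) skip no matching record, so the answer is correct. Apart from the scans, the expected time is $\Ot(b^{1/20}\cdot b^{1/20}\cdot b^{3/20})=\Ot(b^{1/4})$.

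\paragraph{The cost of the scans.} Condition on the choices made above an entered node with $m$ records. We claim that the expected number of records skipped at this node is at least $sm/(8u)$. Let $E$ be the average of $|x(\tau)\cap y|$ over $\tau\in F$.

\emph{Case 1: $E>s$.} Fix $\tau$. For each $v\in x(\tau)\cap y$, consider the event $Z\cap(\sigma\cup\tau)=\{v\}$. By pairwise independence it has probability at least $p-2Dp^2\ge p/2\ge1/(8u)$. These events are disjoint, and each makes rule (a) skip $\tau$. Summing over $\tau$ proves the claim.

\emph{Case 2: $E\le s$.} We first show that at least $m/2$ records are good, and that the query is near every group with $|y\cap\Phi_i|\le s$. By \eqref{count}, at most $m/4$ records have $|x(\tau)\cap(U\setminus\Phi_i)|>s$.

For $\Above$, all other records are good. Moreover, there are at most $Dm$ vertex occurrences in $F$ and $|U|=2D$, so a vertex outside $U$ lies in at most $m/2$ records. Each vertex of $y\setminus U$ thus contributes at least $1/2$ to $E$. Hence $|y\cap B_i|=|y\cap\Phi_i|+|y\setminus U|\le|y\cap\Phi_i|+2s$.

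For $\Below$, we have $B_i=\Phi_i$, so the statement about near groups is immediate. The choice of $U$ and the bound $|\sigma|\le u$ give
\[
\sum_{\tau\in F}|\tau\setminus U|\le\sum_{\tau\in F}|\tau\setminus\sigma|\le sm.
\]
So at most $m/4$ records have $|\tau\setminus U|>4s$. Every record outside the two exceptional families is good.

Now call step $i$ \emph{far} if $|y\cap\Phi_i|>s$. This is decided before $v_i$ is drawn, and the size of $C_i$ does not depend on $v_i$. At a far step, rule (b) skips $C_i$ with conditional probability at least $s/u$. At any other step, rule (c) skips all good records of $C_i$. The expected number of skipped records is therefore at least
\[
\frac su\,\mathbb E\Bigl[\sum_{i\text{ far}}|C_i|\Bigr]+\mathbb E\Bigl[\sum_{i\text{ not far}}|\{\tau\in C_i:\tau\text{ good}\}|\Bigr]\ \ge\ \frac su\cdot\frac m2.
\]
This proves the claim.

By induction on the depth and by \eqref{par}, the expected number of records scanned is at most
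\[
b\left(1-\frac{s}{8u}\right)^{\ell}\le b^{1-\Omega(1/(c\log^2c))}.\qedhere
\]
\end{proof}

Dividing the slots into small blocks makes the index dynamic.

\begin{lemma}\label{log}
There is an absolute constant $\gamma_0\in(0,1]$ for which the following holds. Let $b=\lfloor M^{1/16}\rfloor$ and $D=c'\log b$ with $2\le c'\le\log b$. There is a store of $\Oh(M)$ cells that searches, adds and deletes in expected time $\Ot(M^{1-\gamma_0/(c'\log^2c')})$. It is initialized in time $\Ot(M)$.
\end{lemma}
\begin{proof}
Divide the slots into $\lceil M/b\rceil$ blocks, and index each nonempty block by Lemma~\ref{block}. A search asks every block and returns the first of the answers. An addition or deletion rebuilds one block with fresh randomness. This takes expected time $\Ot(b^{6/5})=\Ot(\sqrt M)$ and $\Oh(M)$ cells of working space.
\end{proof}

\subsection{Size of the Implicit Critical Simplex Diagram}\label{size}

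Given the capacity $M$, put $b=\lfloor M^{1/16}\rfloor$. If $M$ is below an absolute constant or $D>\log^2b$, we use the plain store. Otherwise we use Lemma~\ref{low} or Lemma~\ref{log}, whichever applies and has the smaller bound. If the first does not apply, then $16^D>M$. If the second does not apply, then $16^D\le b^8\le\sqrt M$. So we always obtain the expected time
\begin{equation}\label{cost}
\Ot\left(\min\left\{16^D,\ M^{1-\gamma_0/(c'\log^2c')}\right\}\right),\qquad c'=\max\{2,\,D/\log b\}.
\end{equation}

The capacity must follow the number $m$ of records. We use random thresholds, as in history-independent arrays~\cite{HHM05}. Draw $\alpha\in[1,2)$ uniformly, to one cell of precision, and let $M_i=\lfloor\alpha2^i\rfloor$ for $i\ge0$. Each relevant $M_i$ is uniform among the integers of $[2^i,2^{i+1})$. The capacity is the least $M_i\ge m$, and so is at most $2m+1$. When it changes, we initialize a new store and add all records to it.

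A change between $m\ge1$ and $m+1$ records triggers this rebuilding with probability at most $2/m$. Its expected cost is therefore, up to polylogarithmic factors, that of one addition at capacity $\Oh(m)$. No amortization is involved. The store takes $\Oh(m+1)$ cells at all times. The updates below need only lists of old and new critical records in addition. This proves part~1 of Theorem~\ref{main}.

\subsection{Operations on the Implicit Critical Simplex Diagram}

\subsubsection{Elementary Operations}

A \emph{facet search} for a set $\tau$ returns, for each $v\in\tau$, the least value of a stored record containing $\tau\setminus\{v\}$. Let $\kappa$, $c$ and $Q$ be as in Theorem~\ref{main}.

\begin{lemma}\label{store}
While the store holds at most $\kappa$ records, a search or a facet search takes expected time $\Ot(dQ)$. While it holds at most $\kappa D+1$ records, an addition or deletion takes expected time $\Ot(d+Q)$.
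\end{lemma}
\begin{proof}
Suppose an indexed store is in use. Then $M=\Oh(\kappa n)$ and $D\le\log^2M$, so $D=\Ot(1)$ and $M=\Ot(\kappa)$. If $M\le\sqrt\kappa$, the second term in \eqref{cost} is at most $\sqrt\kappa$. Otherwise $c'=\Oh(c)$. In both cases \eqref{cost} is $\Ot(Q)$, provided $\gamma$ is small enough compared with $\gamma_0$. A facet search consists of at most $D$ calls to $\Above$.

Suppose the plain store is in use. Additions and deletions cost $\Ot(d)$, and a search is one scan. A facet search is also one scan: a record on $\rho$ contains $\tau\setminus\{v\}$ exactly when $\tau\setminus\rho\subseteq\{v\}$. It remains to check that $M=\Oh(Q)$ when $M=\Oh(\kappa)$. This is clear if $M$ is bounded. Otherwise $D>\log^2b$, so $M\le16^D$. Moreover, either $M\le\sqrt\kappa$, or $c=\Omega(\log\kappa)$ and hence $\kappa^{1-\gamma/(c\log^2c)}=\Omega(\kappa)$.

Rebuilding was accounted for in Section~\ref{size}.
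\end{proof}

\subsubsection{Static Operations}

\paragraph{Membership and values.} By Lemma~\ref{dom}, $\sigma\in K$ if and only if $\Above(\sigma,-\infty)$ returns a record, and the value of that record is $f(\sigma)$. A facet search gives the values of all facets.

\paragraph{Criticality, maximality and free pairs.} The simplex $\sigma$ is critical if and only if the first record containing it is its own. It is maximal if and only if, in addition, there is no second such record. If $\sigma$ is a facet of $\tau$, the pair is free if and only if the records containing $\sigma$ are that of $\tau$ and possibly that of $\sigma$. Three searches decide each question. This proves part~2 of Theorem~\ref{main}.

\paragraph{Cofaces of codimension one.} Repeated calls to $\Above$ list the $\Psi_\sigma$ critical cofaces of $\sigma$ in expected time $\Ot((1+\Psi_\sigma)dQ)$. The value of $\sigma\cup\{v\}$ is the least value of a listed record that contains $v$.

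\subsubsection{Dynamic Operations}

\paragraph{Insertion.} To insert $\sigma$ with value $h$, first compute $f(\sigma)$, and stop if it is at most $h$. Otherwise, the old records together with $(\sigma,h)$ generate the new filtration, and $(\sigma,h)$ is undominated. The dominated records are those contained in $\sigma$ with value at least $h$. Find and delete them by repeated calls to $\Below$, then add $(\sigma,h)$. By Lemma~\ref{dom}, the store again holds exactly the critical records. We have $\Delta\le2^D$, and the expected time is $\Ot((1+\Delta)dQ)$.

\paragraph{Removal.} As in~\cite{BK16}, each critical coface of $\sigma$ is replaced by some of its facets. We proceed in three phases.
\begin{enumerate}
\item Find the $\Delta$ records containing $\sigma$ with $\Above$, and move them from the store to a list. Call the records left in the store \emph{survivors}.
\item For each listed $(\tau,h)$, the \emph{candidates} are the records $(\tau\setminus\{v\},h)$ with $v\in\sigma$ and $\tau\ne\{v\}$. Run one facet search for $\tau$ among the survivors, and keep the candidates that no survivor dominates.
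\item Add the candidates that were kept.
\end{enumerate}
A face of $\tau$ outlives the removal exactly when it misses a vertex of $\sigma$. So the survivors and candidates generate the new filtration. No candidate dominates or equals a survivor, since the record it came from would have dominated that survivor.

Candidates need not be compared with one another. Suppose $\tau\setminus\{v\}\subseteq\tau'\setminus\{v'\}$ and $h'\le h$, for listed records $(\tau,h),(\tau',h')$ and vertices $v,v'\in\sigma$. The left side contains $\sigma\setminus\{v\}$, so $v'=v$. Then $\tau\subseteq\tau'$, and since $(\tau,h)$ was undominated, the two records are the same.

By Lemma~\ref{dom}, the store ends with exactly the new critical records. All searches take place while it holds at most $\kappa$ records. There are $\Delta+1$ searches, $\Delta$ facet searches, $\Delta$ deletions and at most $D\Delta$ additions. By Lemma~\ref{store}, the expected time is $\Ot((1+\Delta)d(Q+d))$.

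\paragraph{Elementary collapse.} Test that $(\sigma,\tau)$ is free, and remove $\sigma$. Only the records of $\sigma$ and $\tau$ can contain $\sigma$, so $\Delta\le2$. This completes part~3 of Theorem~\ref{main}.

\paragraph{Amortization.} Start from the empty complex. An insertion destroys at most $2^D$ records and brings at most $2^D$ simplices into the complex. Each record destroyed by a removal belongs to a simplex that leaves the complex. So the sum of $\Delta$ over all updates is at most $2^{D+1}$ times the number of insertions. Since $Q\le16^d$ and $\log\kappa=\Oh(d\log n)$, part~4 follows. The proof of Theorem~\ref{main} is complete.

\subsubsection{Summary}

Table~\ref{tab} compares the two structures in terms of $\kappa$ and $d$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
& CSD~\cite{BK16} & ICSD\\\hline
Size in bits & $\Oh(\kappa d(\log|K|+\log t))$ & $\Oh(\kappa(d\log n+\log t))$\\\hline
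Membership, value, facet values & $\Ot(\kappa d)$ & $\Ot(dQ)$\\
Elementary collapse & $\Ot(\kappa d^2)$ & $\Ot(d(Q+d))$\\
Insertion & $\Ot(\kappa d^2)$ & $\Ot((1+\Delta)dQ)$\\
Removal & $\Ot(\kappa^2d^2)$ & $\Ot((1+\Delta)d(Q+d))$\\\hline
\end{tabular}
\caption{Here $|K|$ is the number of simplices. The times for ICSD are expected.}
\label{tab}
\end{table}

CSD retains some advantages. It is deterministic, and its bounds can be refined by replacing $\kappa$ with the largest number of critical simplices at one vertex. It can therefore be faster when that number is small, or on a single insertion with large $\Delta$. We make no claim about the practical performance of ICSD.

\section{Conclusion}

Storing a filtration in optimal space does not force its operations to take time linear in the number of critical simplices. The cost can be bounded by $2^{\Oh(d)}$ times polylogarithmic factors, and queries remain polynomially sublinear throughout the range $d=\Oh(\log\kappa)$.

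We have not optimized the base $16$, and we do not know whether the bounds can be achieved deterministically. It is also open whether the exponent $1-1/\Oh(c\log c)$ of~\cite{Cha17,GGKS26} is attainable in linear space. Finally, Theorem~\ref{red} concerns structures that know their number of critical simplices. A structure of optimal size that does not maintain this number might support faster removals in high dimension.

\begin{thebibliography}{GGKS26}

\bibitem[ACDI24]{ACDI24} B.~Aronov, J.~Cardinal, J.~Dallant, and J.~Iacono. A general technique for searching in implicit sets via function inversion. In \emph{SOSA}, 2024. arXiv:2311.12471.

\bibitem[AJW25]{AJW25} A.~Andoni, S.~Jiang, and O.~Weinstein. A framework for building data structures from communication protocols. In \emph{STOC}, 2025. arXiv:2506.20761.

\bibitem[ALS12]{ALS12} D.~Attali, A.~Lieutier, and D.~Salinas. Efficient data structure for representing and simplifying simplicial complexes in high dimensions. \emph{Int. J. Comput. Geom. Appl.}, 22(4):279--304, 2012.

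\bibitem[BCF+26]{BCF26} M.~Bressan, S.~Clemente, G.~Fumagalli, D.~Paul-Pena, and C.~Seshadhri. The power of bidegeneracy for hypergraph data structures. arXiv:2611.04900, 2026.

\bibitem[BK16]{BK16} J.-D. Boissonnat and Karthik C.~S. An efficient representation for filtrations of simplicial complexes. arXiv:1607.08449, 2016.

\bibitem[BKT17]{BKT17} J.-D. Boissonnat, Karthik C.~S., and S.~Tavenas. Building efficient and compact data structures for simplicial complexes. \emph{Algorithmica}, 79(2):530--567, 2017.

\bibitem[BM14]{BM14} J.-D. Boissonnat and C.~Maria. The simplex tree: an efficient data structure for general simplicial complexes. \emph{Algorithmica}, 70(3):406--427, 2014.

\bibitem[Cha17]{Cha17} T.~M. Chan. Orthogonal range searching in moderate dimensions: $k$-d trees and range trees strike back. In \emph{SoCG}, 2017.

\bibitem[FN99]{FN99} A.~Fiat and M.~Naor. Rigorous time/space trade-offs for inverting functions. \emph{SIAM J. Comput.}, 29(3):790--803, 1999.

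\bibitem[FWD17]{FWD17} R.~Fellegara, K.~Weiss, and L.~De~Floriani. The Stellar decomposition: a compact representation for simplicial complexes and beyond. arXiv:1707.02211, 2017.

\bibitem[GGKS26]{GGKS26} K.~Gajulapalli, A.~Golovnev, S.~King, and S.~Saraogi. Online orthogonal vectors revisited. arXiv:2605.04798, 2026.

\bibitem[Hel80]{Hel80} M.~Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Trans. Inform. Theory}, 26(4):401--406, 1980.

\bibitem[HHM+05]{HHM05} J.~Hartline, E.~Hong, A.~Mohr, W.~Pentney, and E.~Rocke. Characterizing history independent data structures. \emph{Algorithmica}, 42(1):57--74, 2005.

\bibitem[KK26]{KK26} J.~Kuszmaul and W.~Kuszmaul. Dynamic and optimal function inversion in the small-time regime. arXiv:2609.20240, 2026.

\bibitem[McC24]{McC24} S.~McCauley. Improved space-efficient approximate nearest neighbor search using function inversion. arXiv:2407.02468, 2024.

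\bibitem[Oec03]{Oec03} P.~Oechslin. Making a faster cryptanalytic time-memory trade-off. In \emph{CRYPTO}, 2003.

\bibitem[Ope26]{Ope26} OpenAI. The exponential time hypothesis is false. Preprint, October 2026.

\bibitem[Wil05]{Wil05} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.}, 348(2--3):357--365, 2005.

\end{thebibliography}
\end{document}
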